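\documentclass[11pt]{amsart}

\usepackage{amssymb,amsfonts}
\usepackage{amsmath,amsthm,amscd}
\usepackage{mathrsfs}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title{Signs, trees and twisted sums}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{46B26, 46M18, 46E15, 03E17}
\keywords{twisted sums of Banach spaces, almost disjoint families, splitting chains, reaping number}

\begin{abstract}
We give a short proof that $C(\omega^*)=\ell_\infty/c_0$ and $c_0(\mathfrak c)$ have a nontrivial twisted sum. Cabello S\'anchez, Avil\'es, Borodulin-Nadzieja, Chodounsk\'y and Guzm\'an derived this from the existence of a splitting chain and asked whether it holds in $\mathsf{ZFC}$. Our proof needs no additional hypothesis, and its only combinatorial ingredient is an almost disjoint family of size $\mathfrak c$. We also show that $\mathfrak c$ can be replaced by the reaping number.
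\end{abstract}

\maketitle

\section{Introduction}

A \emph{twisted sum} of Banach spaces $Y$ and $X$ is a Banach space $Z$ together with an exact sequence of bounded operators
\begin{equation*}
\begin{CD}
0@>>> Y @>\imath>> Z @>\pi>> X@>>> 0.
\end{CD}
\end{equation*}
The sequence is \emph{trivial} when $\pi$ has a bounded linear right inverse or, equivalently, when $\imath[Y]$ is complemented in $Z$. This note concerns the case $Y=C(\omega^*)$, where $\omega^*=\beta\omega\setminus\omega$.

The main theorem of \cite{chains} (Theorem 3.7 there) provides a nontrivial sequence
\begin{equation}\label{goal}
\begin{CD}
0@>>> C(\omega^*) @>>> Z @>>> c_0(\mathfrak c)@>>> 0
\end{CD}
\end{equation}
whenever there is a \emph{splitting chain}. This is a $\subseteq^*$-chain of subsets of $\omega$ such that each infinite set is cut into two infinite pieces by some member of the chain. By results of Nyikos \cite{Nyikos}, such chains exist under $\mathsf{CH}$ and do not exist under $\mathsf{PFA}$; further models containing them are given in \cite{chains}. Whether a nontrivial sequence (\ref{goal}) exists in $\mathsf{ZFC}$ was left open in that paper. We prove that it does (Theorem~\ref{main}), so the theorem of \cite{chains} holds with its hypothesis deleted.

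Nontrivial twisted sums of $C(\omega^*)$ with some space $X$ go back to Amir \cite{amir}, and others come from the multiple gaps of Avil\'es and Todorcevic \cite{multigaps}. The quotient $c_0(\mathfrak c)$ was obtained under $\mathsf{CH}$ in \cite{corr}. The proof in \cite{chains} first turns the splitting chain into a \emph{tunnel}, a chain of open sets whose boundaries have dense union, and checks that these open sets are regular. It then adjoins their characteristic functions to $C(\omega^*)$ and computes the quotient from the formula relating oscillation to the distance from $C(\omega^*)$. Finally, it bounds liftings from below by means of a derivation on the boundaries.

We keep two ideas from this earlier work. One is to enlarge $C(\omega^*)$ by discontinuous functions, as Amir did. The other is to make a lifting large by adding up jumps on smaller and smaller sets, which \cite[Lemma 3.3]{chains} takes from Ditor \cite{Ditor}. The simplification lies in the choice of the functions. There are as many disjoint clopen sets in $\omega^*$ as there are continuous functions on it, so each continuous function can be given a clopen set of its own, on which a jump is placed to defeat it. Repeating this inside each of those sets produces a tree, and any lifting is unbounded along some branch. Chains, boundaries, oscillation and derivation all drop out of the argument.

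Section~\ref{signs} contains the diagonalization, and Section~\ref{sums} the construction of the twisted sum. These two sections form the whole proof. Section~\ref{reaping} is a supplement, in which the quotient is reduced to $c_0(\mathfrak r)$.

\section{Guessing families of clopen sets}\label{signs}

Scalars are real, and all function spaces carry the supremum norm. Recall that the nonempty clopen subsets of $\omega^*$ are the sets $A^*=\overline A\setminus\omega$ with $A\subseteq\omega$ infinite. They form a base, and $A^*\cap B^*=\varnothing$ exactly when $A\cap B$ is finite. We need two standard facts.
\begin{itemize}
\item Every nonempty clopen set $A^*$ contains $\mathfrak c$ pairwise disjoint nonempty clopen sets. (Identify $A$ with the tree $2^{<\omega}$; its branches are almost disjoint.)
\item The set $C(\omega^*)=\ell_\infty/c_0$ has cardinality $\mathfrak c$.
\end{itemize}

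\begin{defi}
A \emph{guessing family} in a clopen set $B\subseteq \omega^*$ consists of pairwise disjoint nonempty clopen sets $B_\alpha\subseteq B$ and signs $u_\alpha=\pm1$ such that, for every $g\in C(\omega^*)$, there is an index $\alpha$ with $u_\alpha g\geq 0$ on $B_\alpha$.
\end{defi}

\begin{lem}\label{guess}
In every nonempty clopen set $B\subseteq\omega^*$ there is a guessing family of size $\mathfrak c$.
\end{lem}

\begin{proof}
Write $C(\omega^*)=\{g_\alpha\colon\alpha<\mathfrak c\}$ and take pairwise disjoint nonempty clopen sets $V_\alpha\subseteq B$ for $\alpha<\mathfrak c$. If $g_\alpha\leq0$ on $V_\alpha$, put $B_\alpha=V_\alpha$ and $u_\alpha=-1$. Otherwise let $B_\alpha$ be a nonempty clopen subset of the open set $\{p\in V_\alpha\colon g_\alpha(p)>0\}$, and put $u_\alpha=1$. In both cases $u_\alpha g_\alpha\geq0$ on $B_\alpha$.
\end{proof}

\section{Twisted sums}\label{sums}

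Let $T=\mathfrak c^{<\omega}$ be the tree of finite sequences of ordinals below $\mathfrak c$, so that $|T|=\mathfrak c$. We write $t\alpha$ for the sequence $t$ followed by $\alpha$. Put $B_\varnothing=\omega^*$ and, once $B_t$ is defined, use Lemma~\ref{guess} to choose a guessing family $(B_{t\alpha},u_{t\alpha})_{\alpha<\mathfrak c}$ in $B_t$. Thus $B_s\subseteq B_t$ if $s$ extends $t$, and $B_s\cap B_t=\varnothing$ if $s$ and $t$ are incomparable.

For $t\in T$ define $h_t\colon\omega^*\longrightarrow\{-1,0,1\}$ by the pointwise sum
\[
h_t=\sum_{\alpha<\mathfrak c}u_{t\alpha}1_{B_{t\alpha}}.
\]
This function vanishes outside $B_t$. Since $u_{t\alpha}h_t=1$ on $B_{t\alpha}$, the guessing property says that for every $g\in C(\omega^*)$ there is $\alpha<\mathfrak c$ such that
\begin{equation}\label{jump}
u_{t\alpha}(h_t+g)\geq1\quad\text{on }B_{t\alpha}.
\end{equation}

Let $\ell_\infty(\omega^*)$ be the space of all bounded functions on $\omega^*$, and let $Q$ be the quotient map onto $\ell_\infty(\omega^*)/C(\omega^*)$. The unit vectors of $c_0(T)$ are denoted by $e_t$.

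\begin{lem}\label{operator}
There is a bounded operator $S\colon c_0(T)\longrightarrow\ell_\infty(\omega^*)/C(\omega^*)$ such that $Se_t=Qh_t$ for all $t\in T$.
\end{lem}

\begin{proof}
It suffices to show that $\|\sum_{t\in F}\lambda_tQh_t\|\leq\max_{t\in F}|\lambda_t|$ for every finite $F\subseteq T$ and all scalars $\lambda_t$. After adding zero coefficients, we may assume that $F$ is closed under initial segments. For $t\in F$ put
\[
D_t=B_t\setminus\bigcup\{B_{t\alpha}\colon t\alpha\in F\}.
\]
These sets are pairwise disjoint. This is clear for incomparable nodes, and if $s\in F$ properly extends $t$, then $D_s$ lies in one of the sets $B_{t\alpha}$ removed from $B_t$. Moreover,
\[
h_t-h_t1_{D_t}=\sum_{\alpha\colon t\alpha\in F}u_{t\alpha}1_{B_{t\alpha}}
\]
is a finite sum of continuous functions, so $Qh_t=Q(h_t1_{D_t})$. Therefore
\[
\Big\|\sum_{t\in F}\lambda_tQh_t\Big\|\leq\Big\|\sum_{t\in F}\lambda_th_t1_{D_t}\Big\|_\infty\leq\max_{t\in F}|\lambda_t|.\qedhere
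\]
\end{proof}

\begin{thm}\label{main}
In $\mathsf{ZFC}$, there is a nontrivial exact sequence
\begin{equation*}
\begin{CD}
0@>>> C(\omega^*) @>\imath>> Z @>\pi>> c_0(\mathfrak c)@>>> 0.
\end{CD}
\end{equation*}
\end{thm}

\begin{proof}
Identify $c_0(\mathfrak c)$ with $c_0(T)$ and form the usual pull-back
\[
Z=\{(f,x)\in\ell_\infty(\omega^*)\oplus_\infty c_0(T)\colon Qf=Sx\},
\]
with $\imath(g)=(g,0)$ and $\pi(f,x)=x$. This is a closed subspace of the direct sum. The map $\imath$ is an isometry onto $\ker\pi$, and $\pi$ is onto because $Q$ is. So the sequence is exact.

Suppose that $\jmath$ is a bounded linear right inverse of $\pi$. For each $t\in T$ we have $\jmath(e_t)=(h_t+g_t,e_t)$ with $g_t\in C(\omega^*)$. Starting from $t_0=\varnothing$, use (\ref{jump}) to choose an immediate successor $t_{k+1}$ of $t_k$ such that
\[
u_{t_{k+1}}(h_{t_k}+g_{t_k})\geq1\quad\text{on }B_{t_{k+1}}.
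\]
For $n\geq 1$, the vector $x=\sum_{k<n}u_{t_{k+1}}e_{t_k}$ has norm one. The first coordinate of $\jmath(x)$ is
\[
\sum_{k<n}u_{t_{k+1}}(h_{t_k}+g_{t_k}),
\]
and each of its $n$ terms is at least $1$ on the nonempty set $B_{t_n}$. Hence $\|\jmath\|\geq n$ for every $n$, a contradiction.
\end{proof}

An estimate similar to that of Lemma~\ref{operator}, also proved by discarding clopen overlaps, appears in the work of Lambie-Hanson and Schrittesser \cite[Section 2]{LS}. They use it to find large copies of $c_0(\lambda)$ in quotients by $C(K)$.

\section{Twisted sums with small $\mathfrak r$}\label{reaping}

Another question raised in \cite[Section 3]{chains} is whether $C(\omega^*)$ has a nontrivial twisted sum with a space of density less than $\mathfrak c$. To get one, it is enough to find smaller guessing families.

A family $\mathscr R$ of infinite subsets of an infinite set $A\subseteq\omega$ is \emph{reaping} on $A$ if for every $E\subseteq A$ there is $R\in\mathscr R$ such that $R\setminus E$ or $R\cap E$ is finite. The least size of such a family is the reaping number $\mathfrak r$. One has $\omega_1\leq\mathfrak r\leq\mathfrak c$, and $\mathfrak r=\omega_1<\mathfrak c$ holds in the Sacks model; see \cite{Blass}.

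The next lemma is a case of the classical disjoint refinement theorem (see \cite{BV}). We include a proof for completeness.

\begin{lem}\label{refine}
Let $\kappa<\mathfrak c$ be an infinite cardinal and let $V_i$, $i<\kappa$, be nonempty clopen subsets of $\omega^*$, not necessarily distinct. Then there are pairwise disjoint nonempty clopen sets $W_i\subseteq V_i$.
\end{lem}

\begin{proof}
For $j<\kappa$ fix a family $\mathscr P_j$ of $\kappa^+$ pairwise disjoint nonempty clopen subsets of $V_j$. Let $m(i)\leq i$ be the least $j$ such that $V_i$ meets $\kappa^+$ members of $\mathscr P_j$. By minimality, for each $j$ at most $\kappa$ members of $\mathscr P_j$ meet $\bigcup\{V_l\colon m(l)>j\}$. So we can recursively choose distinct sets $P_i\in\mathscr P_{m(i)}$ such that $P_i$ meets $V_i$ and misses every $V_l$ with $m(l)>m(i)$. Put $W_i=P_i\cap V_i$. If $i\neq l$ and $m(i)=m(l)$, then $P_i\cap P_l=\varnothing$. If $m(i)<m(l)$, then $P_i\cap V_l=\varnothing$. In either case $W_i\cap W_l=\varnothing$.
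\end{proof}

\begin{thm}\label{small}
In $\mathsf{ZFC}$, there is a nontrivial exact sequence
\begin{equation*}
\begin{CD}
0@>>> C(\omega^*) @>>> Z @>>> c_0(\mathfrak r)@>>> 0.
\end{CD}
\end{equation*}
\end{thm}

\begin{proof}
By Theorem~\ref{main} we may assume that $\mathfrak r<\mathfrak c$. We show that in every nonempty clopen set $A^*$ there is a guessing family of size $\mathfrak r$. The argument of Section~\ref{sums} then applies verbatim to $T=\mathfrak r^{<\omega}$.

Take a reaping family $\mathscr R$ on $A$ of size $\mathfrak r$. Lemma~\ref{refine} gives pairwise disjoint nonempty clopen sets $W_{R,u}\subseteq R^*$, for $R\in\mathscr R$ and $u=\pm1$. Give $W_{R,u}$ the sign $u$. If $g\in C(\omega^*)$ is represented by $(a_n)\in\ell_\infty$, apply the reaping property to $E=\{n\in A\colon a_n\geq0\}$. This yields $R\in\mathscr R$ such that $g\geq0$ on $R^*$ or $g\leq0$ on $R^*$. Hence $ug\geq0$ on $W_{R,u}$ for a suitable $u$.
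\end{proof}

\begin{cor}
It is independent of $\mathsf{ZFC}$ whether $C(\omega^*)$ has a nontrivial twisted sum with some Banach space $X$ of density less than $\mathfrak c$.
\end{cor}

\begin{proof}
If $\mathfrak r<\mathfrak c$, take $X=c_0(\mathfrak r)$. Under $\mathsf{CH}$ such an $X$ would be separable. But $C(\omega^*)$ is separably injective \cite[Section 2.5]{aviles}, so it is complemented in every Banach space containing it with separable quotient.
\end{proof}

We do not know whether $\mathfrak r$ can be replaced by $\omega_1$ in $\mathsf{ZFC}$. This is equivalent to the problem on $\operatorname{Ext}^2(c_0(\omega_1),c_0)$ posed in \cite{dimensions} and repeated in \cite[Question 4.2]{LS}. Our argument also leaves open whether $C(\omega^*)$ has a nontrivial twisted sum with itself in $\mathsf{ZFC}$, as it does under $\mathsf{CH}$ by \cite{corr}.

\end{document}
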